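# Efficient tests of treatment benefit via antitonic score matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest asymptotic power with which a randomised experiment can reject the hypothesis that the treatment benefits no one. Against a constant effect, and at every sample size, this problem is at least as hard as a parametric shift problem with a particular log-concave error density. The resulting efficiency bound is the antitonic information of Feng, Kao, Xu and Samworth. When this is smaller than the Fisher information, every classically efficient test has size tending to one. We construct a randomisation test that is valid in finite samples and attains the bound at every uniformly continuous density with finite antitonic information, without knowing the density or splitting the sample. Its statistic is an estimator of the effect that is both adaptive and monotone in each observation. For censored outcomes, we find the most powerful valid test against a given local alternative. Against a delayed effect, it is a modestly weighted log-rank test.

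## 1 Introduction

In a two-sample shift problem, ignorance of the outcome distribution costs nothing in large samples (Stein, 1956; Hájek, 1962; Beran, 1974). This fact has recently been put to work in experiments with heavy-tailed outcomes (Athey et al., 2023). However, it concerns the null hypothesis that the treatment changes nothing. An experimenter who rejects usually wants to conclude that the treatment helped, and this requires a test that also keeps its level when the treatment does harm. Rank tests with fixed monotone scores have this property (Lehmann, 1951; Caughey et al., 2023), but each is tuned to one shape of distribution. To our knowledge, it has remained open how much power is compatible with this requirement, and whether a single test can achieve it across distributions. We answer both questions.

Consider $n$ units with potential outcomes $Y_i(0),Y_i(1)$. The assignment $Z$ is independent of these, and uniform on the set $\mathcal A$ of vectors in $\{0,1\}^n$ with $n_1$ ones. Put $n_0:=n-n_1$, and suppose that $n_1/n\to\rho\in(0,1)$. We observe $Z$ and $Y_i:=Y_i(Z_i)$. The hypothesis of no benefit, also called the *bounded null*, is
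$$H_0:\quad Y_i(1)\le Y_i(0)\quad\text{for all }i. \tag{1}$$
The *size* of a test is the supremum of its rejection probability over i.i.d. pairs with continuous marginals that satisfy (1). By quantile coupling, this is also its size for the hypothesis that the control outcome stochastically dominates the treated outcome. We measure power under
$$Y_i(0)=\varepsilon_i,\qquad Y_i(1)=\varepsilon_i+\tau,\qquad \varepsilon_i\overset{\rm iid}{\sim}p_0, \tag{2}$$
with $\tau=h/\sqrt n$ and $h>0$. For a level $\alpha\in(0,1)$, write
$$\beta(I):=\Phi\bigl(h\sqrt{\rho(1-\rho)I}-z_\alpha\bigr).$$
The best limiting power against the hypothesis of no effect is $\beta(i(p_0))$, where $i(p_0)$ is the Fisher information for location.

Our main tool comes from Feng et al. (2024). In search of the best convex loss for linear regression, they minimised a score matching objective over decreasing functions. They found the solution from the least concave majorant of the density quantile function, and called its squared norm the *antitonic information* $i^*(p_0)$. In their work, monotonicity is a restriction imposed on the estimator. We show that under (1), the same quantity limits every test, monotone or not.

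In Section 2, we use the majorant to define a log-concave density $\tilde p$ with Fisher information $i^*(p_0)$. Theorem 3 converts any test of (1) into a test for the parametric shift model with errors from $\tilde p$, with the same power and no larger size. It follows that the limiting power is at most $\beta(i^*(p_0))$.

In Section 3, we attain this bound. Plugging an estimated score into a rank test does not preserve monotonicity, because the score moves with the data. We instead use a finite-difference version of the score matching objective, which is monotone in the data for each candidate score and remains so after optimisation. Inverting it from both sides gives an estimator whose randomisation test is valid for every $n$ and has limiting power $\beta(i^*(p_0))$ (Theorems 9 and 10). Section 3.4 treats censored outcomes. All proofs are in Section 5.

### 1.1 Related work

Lehmann (1951) showed that monotone rank tests are valid under stochastic ordering, and Behnen (1972) studied the role of monotone scores in this property. Caughey et al. (2023) proved that randomisation tests based on effect-increasing statistics are valid under (1), and we use their argument for Theorem 10(a). Behnen and Neuhaus (1989) estimate rank scores by projecting onto a cone of stochastically ordered *alternatives*, whereas here the ordering defines the null. The standard tests of stochastic dominance (Barrett and Donald, 2003; Linton et al., 2010) are designed for consistency against all alternatives rather than for efficiency.

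Several of our ingredients are classical. Least favourable pairs for composite hypotheses were developed by Huber and Strassen (1973), and concave majorants appear in maximum likelihood estimation under stochastic ordering (Dykstra, 1982). Lehmann (1988) compared log-concave location experiments through their spread. Bobkov (1996) characterised log-concavity by concavity of the density quantile function. Monotonicity as a requirement on location estimands goes back to Bickel and Lehmann (1975), and taking the midpoint of two inverted tests goes back to Hodges and Lehmann (1963). Our criterion restricts the variational formula for Hellinger distance (e.g. Nguyen et al., 2010) to monotone functions. For recent work on instance-optimal location estimation and on optimal monotone $M$-estimators, see Compton and Valiant (2025), Wang and Gao (2026) and van Parys and Zwart (2026).

In survival analysis, Freidlin and Korn (2019) warned that log-rank tests weighted towards late times can favour a treatment whose survival curve is uniformly worse. Magirr and Burman (2019) proposed modestly weighted tests to avoid this, and the relevance of decreasing weight functions to stochastic ordering was known to Gill (1980). We add the optimal choice of weight and a matching bound over all tests.

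### 1.2 Notation

Throughout, $p_0$ is a uniformly continuous density with law $P_0$ and distribution function $F_0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P_0)$. 'Decreasing' is meant weakly, and decreasing functions are taken to be right-continuous. For such a function $f$, set
$$\ell(f):=-\int_{\{p_0>0\}}p_0\,df\ \ge 0.$$
The superscript $(\mathrm R)$ denotes a right derivative, and $z_\alpha:=\Phi^{-1}(1-\alpha)$. Constants $C$ do not depend on $n$ and may change from line to line.

## 2 The log-concave envelope

### 2.1 Construction and basic properties

Let $J_0:=p_0\circ F_0^{-1}$, and let $\hat J_0$ be its least concave majorant on $[0,1]$. Define
$$\psi_0^*:=\hat J_0^{(\mathrm R)}\circ F_0,\qquad i^*\equiv i^*(p_0):=\|\psi_0^*\|^2=\int_0^1\bigl(\hat J_0^{(\mathrm R)}\bigr)^2 .$$
We use the following results.

**Theorem 1** (Feng et al., 2024, Lemma 1, Theorem 2 and its proof, Remark 3).

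*(a) The functions $J_0$ and $\hat J_0$ are continuous and vanish at $0$ and $1$. Moreover, $p_0=J_0\circ F_0$, $\int\psi_0^*\,dP_0=0$ and $i^*>0$.*

*(b) If $i^*<\infty$, then every decreasing $f\in L^2(P_0)$ satisfies*
$$\ell(f)\le\langle\psi_0^*,f\rangle, \tag{3}$$
*with equality for $f=\psi_0^*$.*

*(c) If $p_0$ is absolutely continuous with score $\psi_0:=p_0'/p_0$ and $i(p_0)<\infty$, then $J_0$ is absolutely continuous with derivative $\psi_0\circ F_0^{-1}$. In this case $i^*\le i(p_0)$, with equality if and only if $p_0$ is log-concave.*

The function $\tilde Q(u):=\int_{1/2}^u1/\hat J_0$ maps $(0,1)$ increasingly onto an open interval $\tilde S$. Let $\tilde F$ be its inverse. We call the density $\tilde p:=\tilde F'\,1_{\tilde S}$ the *log-concave envelope* of $p_0$. Define $T:=F_0^{-1}\circ\tilde F$ on $\tilde S$, and set $T:=-\infty$ to the left of $\tilde S$ and $T:=\infty$ to its right.

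**Lemma 2.** *The density $\tilde p$ is log-concave and absolutely continuous, and $i(\tilde p)=i^*(p_0)$. If $\tilde\varepsilon\sim\tilde p$, then $T(\tilde\varepsilon)\sim p_0$. Moreover,*
$$T(x-\tau)+\tau\le T(x)\qquad\text{for all }x\in\mathbb R,\ \tau>0. \tag{4}$$

Thus $p_0$ is obtained by stretching its envelope. In general, $\tilde p$ differs from the Fisher divergence projection of Feng et al. (2024), whose Fisher information can be strictly smaller than $i^*$.

### 2.2 The efficiency bound

Consider the parametric model
$$X_i=\mu+\theta Z_i+\tilde\varepsilon_i,\qquad\tilde\varepsilon_i\overset{\rm iid}{\sim}\tilde p. \tag{5}$$

**Theorem 3.** *Let $\varphi$ be a test of (1) with size at most $\alpha$, and let $\tau>0$. Then there is a test in model (5) such that:*

- *its rejection probability is at most $\alpha$ when $\theta=0$, for every $\mu\in\mathbb R$;*
- *its power at $(\mu,\theta)=(0,\tau)$ equals the power of $\varphi$ under (2).*

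The test $\varphi$ may be randomised, need not be monotone, and may be designed with knowledge of $p_0$ and $\tau$. The idea is that (4) turns each null distribution in (5) into an experiment in which no unit benefits.

**Corollary 4.** *Suppose that $i^*<\infty$. If the sizes of tests $\varphi_n$ have limit superior at most $\alpha$, then their powers under (2) with $\tau=h/\sqrt n$ have limit superior at most $\beta(i^*)$.*

This holds even if $i(p_0)=\infty$. It shows that the classical efficiency bound is available under (1) only for log-concave $p_0$. Tests that attain the classical bound at any other density fail badly.

**Proposition 5.** *Let $p_0$ be absolutely continuous and not log-concave, with $i(p_0)<\infty$. Suppose that tests $\varphi_n$ have asymptotic level $\alpha$ when all outcomes are i.i.d. with density $p_0(\cdot-\mu/\sqrt n)$, for each fixed $\mu$. Suppose also that their power under (2) tends to $\beta(i(p_0))$ for some $h>0$. Then their size for (1) tends to one.*

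There is also a finite-sample bound for estimation. Call a statistic $\hat\tau(a,y)$ *monotone* if it is increasing in $y_i$ when $a_i=1$ and decreasing in $y_i$ when $a_i=0$. Call it *equivariant* if adding $c_1$ to all treated outcomes and $c_0$ to all control outcomes adds $c_1-c_0$ to it.

**Proposition 6.** *Suppose that $i^*<\infty$. Under (2), every monotone, equivariant estimator satisfies*
$$\operatorname{Var}\hat\tau(Z,Y)\ge\Bigl(\frac1{n_0}+\frac1{n_1}\Bigr)\frac1{i^*}.$$

### 2.3 Examples

**Example 7.** The majorants for the following two densities were computed by Feng et al. (2024).

(a) For the Cauchy density, $i^*\approx0.439$ and $i(p_0)=1/2$. Validity under (1) therefore costs about $12\%$ of the information. The Wilcoxon test has limiting power $\beta(3/\pi^2)$, so it achieves about $69\%$ of what remains.

(b) For $p_0(y)=\frac\gamma2(1+|y|)^{-\gamma-1}$ with $\gamma>0$, the envelope is a Laplace density and $i^*=\gamma^2=4p_0(0)^2$. The median test is then asymptotically optimal among all valid tests. Its classical efficiency, $\gamma(\gamma+2)/(\gamma+1)^2$, can be arbitrarily small.

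## 3 Efficient testing via antitonic score matching

We assume that $i^*<\infty$ in the asymptotic statements of Sections 3.1–3.3.

### 3.1 Warm-up: a finite-difference score matching criterion

Let $\Psi$ be the set of decreasing functions from $\mathbb R$ to $[-1,1]$. For probability measures $P,Q$ on $\mathbb R$, define
$$\mathcal H(P,Q):=\sup_{\psi\in\Psi}\Bigl\{2-\int e^{-\psi}\,dP-\int e^{\psi}\,dQ\Bigr\}. \tag{6}$$
Without the constraints on $\psi$, this would be the squared Hellinger distance. With them, it vanishes when $P$ stochastically dominates $Q$, and it increases as $Q$ moves to the right or $P$ moves to the left.

When $P=P_0$ and $Q$ is its translate by $s$, the objective in (6) is
$$M_s(\psi):=2-\mathbb Ee^{-\psi(\varepsilon_1)}-\mathbb Ee^{\psi(\varepsilon_1+s)}.$$
For smooth, bounded $\phi$ and small $s$, the quantity $M_s(s\phi/2)$ is approximately $-\frac{s^2}{4}\mathbb E(\phi^2+2\phi')(\varepsilon_1)$, a multiple of the score matching objective. The next lemma makes this connection precise.

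**Lemma 8.** *The supremum $m(s):=\sup_\Psi M_s$ is attained at some $\psi_s\in\Psi$, and $m$ is continuous. As $s\searrow0$, we have $m(s)/s^2\to i^*/4$. Moreover, both $\psi_s/s$ and $\psi_s(\cdot+s)/s$ converge to $\psi_0^*/2$ in $L^2(P_0)$.*

Since (6) contains no derivatives, it can be evaluated directly at empirical distributions.

### 3.2 A monotone adaptive estimator

Fix $\eta_n\in(0,1)$ with $\eta_n\to0$ and $\liminf_n n^{1/5}\eta_n>0$; for instance, $\eta_n=n^{-1/5}$. Given an assignment $a$ and outcomes $y$, let $P_{a,y}$ be the empirical distribution of $\{y_i:a_i=0\}$. Let $Q_{a,y}^c$ be that of $\{y_i-c:a_i=1\}$. Define
$$L(a,y):=\sup\bigl\{c:\mathcal H(P_{a,y},Q^c_{a,y})>\eta_n\bigr\},\qquad\hat\tau(a,y):=\frac{L(a,y)-L(1-a,y)}2. \tag{7}$$
For fixed $c$, computing (6) is a separable concave maximisation under a linear order, which the pool adjacent violators algorithm solves. The value $L(a,y)$ is a treated-minus-control difference and can be found by bisection.

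Each of $L(a,y)$ and $-L(1-a,y)$ is off target by about $2(\eta_n/i^*)^{1/2}$, which is much larger than $n^{-1/2}$. However, the two offsets have opposite signs and solve the same equation $m(s)=\eta_n$. They therefore cancel exactly, even in an unbalanced design. Write
$$V_n(a):=\frac1{n_0}\sum_{i:a_i=0}\psi_0^*(\varepsilon_i)-\frac1{n_1}\sum_{i:a_i=1}\psi_0^*(\varepsilon_i).$$

**Theorem 9.**

*(a) The estimator (7) is finite, monotone and equivariant.*

*(b) Let $Y_i=\varepsilon_i+\delta_i$, where the $\delta_i$ are deterministic and $\max_i|\delta_i|=O(n^{-1/2})$. For any deterministic sequence $a\in\mathcal A$, let $\Delta_n(a)$ be the mean of the $\delta_i$ over $\{a_i=1\}$ minus their mean over $\{a_i=0\}$. Then*
$$\hat\tau(a,Y)=\Delta_n(a)+\frac{V_n(a)}{i^*}+o_p(n^{-1/2}). \tag{8}$$

*(c) Under (2), for any $\tau$, we have $\sqrt n\{\hat\tau(Z,Y)-\tau\}\overset d\to N\bigl(0,1/\{\rho(1-\rho)i^*\}\bigr)$.*

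The variance of this limit matches the bound in Proposition 6. In particular, a single monotone estimator is fully efficient at every log-concave density with finite Fisher information.

### 3.3 Inference

Our test rejects (1) when
$$\hat p:=\frac1{|\mathcal A|}\#\bigl\{a\in\mathcal A:\hat\tau(a,Y)\ge\hat\tau(Z,Y)\bigr\}\le\alpha .$$

**Theorem 10.**

*(a) For every $n$ and all fixed potential outcomes satisfying (1), we have $\mathbb P(\hat p\le\alpha)\le\alpha$.*

*(b) Under (2) with $\tau=h/\sqrt n$, we have $\mathbb P(\hat p\le\alpha)\to\beta(i^*)$.*

Together with Corollary 4, this shows that $\beta(i^*)$ is the exact power envelope for (1), and that it is attained without knowledge of $p_0$ or $h$. Applying the test to $Y-cZ$ tests whether all individual effects are at most $c$. Inverting these tests gives a finite-sample lower confidence bound for the largest individual effect.

### 3.4 Censored outcomes

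Now let the outcomes be survival times with continuous cumulative hazards $\Lambda_0$ and $\Lambda_1$. They are subject to independent censoring and followed up to a time $t_1$. The hypothesis of no benefit is that $\Lambda_1\ge\Lambda_0$ on $[0,t_1]$.

Consider the local alternative
$$\Lambda_0=\Lambda,\qquad d\Lambda_1=(1-g/\sqrt n)\,d\Lambda, \tag{9}$$
where $g$ is bounded and measurable and the censoring law is the same in both arms. Let $r(t)$ be the probability that a control unit is at risk at time $t$, and suppose that $r(t_1)>0$.

The role of $J_0$ is played by the function $K$ on $[0,v(t_1)]$ defined by
$$v(t):=\int_0^t\frac{d\Lambda}r,\qquad K(v(t)):=\int_0^tg\,d\Lambda .$$
Let $\bar K$ be its least increasing concave majorant, and put
$$w:=\bar K^{(\mathrm R)}\circ v,\qquad\mathcal I:=\int_0^{t_1}w^2\,dv,$$
using the left derivative at the right endpoint. Assume that $\max K>0$, so that $\mathcal I>0$.

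Let $D_j$ count the observed events in arm $j$, and let $R_j$ be the number at risk. Define
$$U_n:=\int_0^{t_1}w\Bigl(\frac{dD_0}{R_0}-\frac{dD_1}{R_1}\Bigr),\qquad\hat\sigma_n^2:=\sum_{j=0}^1\int_0^{t_1}\frac{w^2\,dD_j}{R_j^2}.$$
Finally, let $\mathcal N_\epsilon$ consist of the null models in which $\int_0^{t_1}w^2\,d\Lambda_1\ge\epsilon$ and both at-risk probabilities at $t_1$ are at least $\epsilon$. In these models, censoring may differ between the arms.

**Theorem 11.** *Fix a sufficiently small $\epsilon>0$. If $\limsup_n\sup_{\mathcal N_\epsilon}\mathbb E\varphi_n\le\alpha$, then the power of $\varphi_n$ under (9) has limit superior at most*
$$\Phi\bigl(\sqrt{\rho(1-\rho)\mathcal I}-z_\alpha\bigr).$$
*The test that rejects when $U_n>z_\alpha\hat\sigma_n$ satisfies this level condition and attains the bound.*

Under (9), this test is asymptotically equivalent to the weighted log-rank test with weight $w/r$.

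**Example 12.** For a delayed effect $g=1_{(t_0,t_1]}$, the function $K$ is first zero and then concave with slope $r$. Suppose that $t^*\in(t_0,t_1]$ satisfies the tangency condition $\Lambda(t^*)-\Lambda(t_0)=r(t^*)v(t^*)$. Then $w(t)=r(t\vee t^*)$ almost everywhere, and the optimal log-rank weight is proportional to $1/r(t\wedge t^*)$.

Write $S:=e^{-\Lambda}$. If there is no censoring before $t^*$, this weight is $1/\max\{S(t),S(t^*)\}$, which is the modest weight of Magirr and Burman (2019). The tangency condition becomes
$$S(t_0)=S(t^*)\,e^{1-S(t^*)}.$$
For instance, the choice $S(t^*)=1/2$ is optimal when the effect begins at survival probability about $0.82$.

## 4 Discussion

Antitonic information was introduced as the limit of what convex losses can achieve. Our results show that it is also the information available, to any method, for deciding that a treatment helps someone. Its gap from the Fisher information is carried by features of the data that a harmful treatment can imitate.

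Some questions remain open. Theorems 9 and 10(b) do not cover $i^*=\infty$, where faster rates may be possible. Their conclusions are pointwise in $p_0$, and we have not studied the choice of $\eta_n$ numerically. The test of Section 3.4 is valid only asymptotically, and it requires the shape of the alternative and the at-risk probability to be specified in advance. It would be useful to have an adaptive version, and to extend the theory to experiments with covariates.

## 5 Appendix

### 5.1 Proofs for Section 2

**Proof of Lemma 2.** The function $\hat J_0$ is concave, non-negative and not identically zero, so it is positive on $(0,1)$. Hence $\tilde F$ is continuously differentiable on $\tilde S$, and $\tilde p=\hat J_0\circ\tilde F$ tends to zero at both ends of $\tilde S$.

On $\tilde S$, the right derivative of $\log\tilde p$ is $\hat J_0^{(\mathrm R)}\circ\tilde F$, which is decreasing. So $\tilde p$ is a continuous log-concave density, and is therefore absolutely continuous. Its Fisher information is $\int_0^1(\hat J_0^{(\mathrm R)})^2=i^*$. The quantile transform gives $T(\tilde\varepsilon)\sim p_0$.

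For $0<u<u'<1$, we have
$$\tilde Q(u')-\tilde Q(u)=\int_{F_0^{-1}(u)}^{F_0^{-1}(u')}\frac{J_0\circ F_0}{\hat J_0\circ F_0}\le F_0^{-1}(u')-F_0^{-1}(u).$$
This proves (4) when $x-\tau$ and $x$ both lie in $\tilde S$. In every other case, $T(x-\tau)=-\infty$ or $T(x)=\infty$. ∎

**Proof of Theorem 3.** Given data from (5), set $Y_i:=T(X_i-\tau Z_i)+\tau Z_i$. Apply $\varphi$ to $(Z,Y)$ if all the $Y_i$ are finite, and do not reject otherwise. When $(\mu,\theta)=(0,\tau)$, we have $Y_i=T(\tilde\varepsilon_i)+\tau Z_i$, which follows (2). This proves the claim about power.

When $\theta=0$, the $Y_i$ are the observed values of the i.i.d. pairs
$$Y_i(0):=T(\mu+\tilde\varepsilon_i),\qquad Y_i(1):=T(\mu+\tilde\varepsilon_i-\tau)+\tau .$$
These satisfy (1) by (4), but may be infinite. Fix $k>0$, and let $W_1,\dots,W_n$ be independent uniform variables on $(0,1)$. For unit $i$, replace any potential outcome above $k$ by $k+W_i$, and any below $-k$ by $-k-W_i$.

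The modified pairs are i.i.d. and satisfy (1). Their marginals are continuous, because $T$ is strictly increasing on $\tilde S$. Hence
$$\mathbb E\bigl\{\varphi(Z,Y)1_{\{\max_i|Y_i|\le k\}}\bigr\}\le\alpha .$$
Letting $k\to\infty$ completes the proof. ∎

**Proof of Corollary 4.** By Theorem 3, the power is at most that of the Neyman–Pearson test, at the same level, of $(\mu,\theta)=(\rho\tau,0)$ against $(0,\tau)$ in (5). By Lemma 2, the location family of $\tilde p$ is differentiable in quadratic mean with information $i^*$ (van der Vaart, 1998, Example 7.8). Under the null, the log-likelihood ratio therefore converges in distribution to $N(-d^2/2,d^2)$, where
$$d^2=h^2\{(1-\rho)\rho^2+\rho(1-\rho)^2\}\,i^*=h^2\rho(1-\rho)\,i^* .$$
The power of the Neyman–Pearson test thus has limit superior at most $\Phi(d-z_\alpha)=\beta(i^*)$. ∎

**Proof of Proposition 5.** Let $\mathcal R_n$ be the likelihood ratio of (2) with respect to the null with $\mu=\rho h$. Let $\varphi_n^*:=1_{\{\mathcal R_n>k\}}$, where $k>0$ is chosen to give limiting level $\alpha$. By local asymptotic normality, the power of $\varphi_n^*$ tends to $\beta(i(p_0))$. The hypotheses therefore imply that, under this null,
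$$\limsup_n\mathbb E\{(\varphi_n^*-\varphi_n)(\mathcal R_n-k)\}\le0 .$$
The integrand is non-negative and $\mathcal R_n$ has a continuous limit law, so $\varphi_n-\varphi_n^*\to0$ in probability.

Let $V_n^0$ be the mean of $\psi_0(Y_i)$ over the controls minus its mean over the treated units, and put $\sigma_0^2:=i(p_0)/\{\rho(1-\rho)\}$. Expanding $\log\mathcal R_n$ shows that
$$\varphi_n-1_{\{\sqrt nV_n^0>z_\alpha\sigma_0\}}\to0$$
in probability under $P_0^{\otimes n}$, and hence under every contiguous sequence.

By Theorem 1(c), $J_0$ is not concave. There is therefore a smooth $\chi\ge0$, compactly supported in $(0,1)$, with $c:=-\int_0^1\chi'J_0'>0$. Give the controls distribution function $F_0$, and give the treated units distribution function $F_0+t\chi(F_0)/\sqrt n$, where $t>0$. For large $n$, this is a null distribution for (1), and the sequence is contiguous to $P_0^{\otimes n}$.

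By Le Cam's third lemma, $\sqrt nV_n^0\overset d\to N(tc,\sigma_0^2)$ along this sequence. The rejection probability thus tends to $\Phi(tc/\sigma_0-z_\alpha)$. Now let $t\to\infty$. ∎

**Proof of Proposition 6.** We may condition on $Z$ and assume that the variance is finite. By monotonicity and equivariance, $\hat\tau$ is 1-Lipschitz in each outcome. Its partial derivatives sum to $1$ over the treated units and to $-1$ over the controls, almost everywhere.

The functions $g_i(x):=\mathbb E(\hat\tau\mid\varepsilon_i=x)$ are monotone and Lipschitz, and $\mathbb Eg_i'(\varepsilon_i)=\mathbb E\,\partial_i\hat\tau$. Applying (3) to the decreasing one of $\pm(g_i-\mathbb Eg_i)$ gives $(\mathbb E\,\partial_i\hat\tau)^2\le i^*\operatorname{Var}g_i(\varepsilon_i)$. The variance of $\hat\tau$ is at least that of its Hájek projection, so
$$\operatorname{Var}\hat\tau\ge\sum_{i=1}^n\operatorname{Var}g_i(\varepsilon_i)\ge\frac1{i^*}\sum_{i=1}^n(\mathbb E\,\partial_i\hat\tau)^2\ge\frac1{i^*}\Bigl(\frac1{n_0}+\frac1{n_1}\Bigr).\qquad∎$$

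### 5.2 Proofs for Sections 3.1–3.3

For a bounded decreasing function $f$ and $b,b'\in\mathbb R$, Fubini's theorem gives
$$\mathbb E\{f(\varepsilon_1+b)-f(\varepsilon_1+b')\}=\int_b^{b'}\ell\bigl(f(\cdot+t)\bigr)\,dt,\qquad \ell(f)\le2\|p_0\|_\infty\|f\|_\infty. \tag{10}$$
The following consequence of (3) takes the place of any smoothness assumption on $p_0$.

**Lemma 13.** *Let $f_n$ and $f$ be decreasing. If $\sup_n\|f_n\|<\infty$ and $f_n\to f$ in $P_0$-probability, then $\ell(f_n)\to\ell(f)$.*

*Proof.* Write $f^k:=(-k)\vee f\wedge k$. The function $f_n-f_n^k$ is decreasing, so by (3),
$$0\le\ell(f_n)-\ell(f_n^k)\le\|f_n\|\,\bigl\|\psi_0^*1_{\{|f_n|>k\}}\bigr\|.$$
By Markov's inequality, the right-hand side tends to zero as $k\to\infty$, uniformly in $n$. The same holds for $f$, which lies in $L^2(P_0)$ by Fatou's lemma.

Now fix $k$. Every subsequence has a further subsequence along which $f_n^k\to f^k$ almost everywhere on the open set $O:=\{p_0>0\}$. The measures $-df_n^k$ have mass at most $2k$, and along this subsequence they converge vaguely on $O$ to $-df^k$. Since $p_0$ is continuous and vanishes on the boundary of $O$ and at infinity, $\ell(f_n^k)\to\ell(f^k)$. ∎

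**Proof of Lemma 8.** Helly's selection theorem and bounded convergence give a maximiser $\psi_s$. By (10), $m$ is Lipschitz. Also by (10),
$$M_s(\psi)=\int_0^s\ell\bigl(\sinh\psi(\cdot+t)\bigr)\,dt-\mathbb E\{\cosh\psi(\varepsilon_1)+\cosh\psi(\varepsilon_1+s)-2\}. \tag{11}$$

For bounded decreasing $\phi$, Lemma 13 and dominated convergence yield $M_s(s\phi)/s^2\to\ell(\phi)-\|\phi\|^2$. Take $\phi=(\psi_0^*/2)^k$ and let $k\to\infty$. Since $\ell(\psi_0^*)=i^*$, we obtain
$$\liminf_{s\searrow0}m(s)/s^2\ge i^*/4. \tag{12}$$

For the reverse inequality, put $\phi_s:=\psi_s/s$ and $A_s^2:=\{\|\phi_s\|^2+\|\phi_s(\cdot+s)\|^2\}/2$. For $t\in[0,s]$, monotonicity gives $|\phi_s(\cdot+t)|\le|\phi_s|\vee|\phi_s(\cdot+s)|$. On $[-1,1]$, we have $|\sinh x|\le2|x|$ and $\cosh x-1\ge x^2/2$. Hence (3) and (11) imply that $0\le m(s)/s^2\le CA_s-A_s^2$, so $A_s$ is bounded.

Take any sequence $s\searrow0$. Along a subsequence, $A_s\to A$, and $\phi_s$ converges to a decreasing function $\phi$ at its continuity points. The same is then true of $\phi_s(\cdot+t_s)$ for any $t_s\in[0,s]$. Fatou's lemma gives $\|\phi\|\le A$.

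By Lemma 13, the first term of (11) at $\psi_s$, divided by $s^2$, tends to $\ell(\phi)$. Using (3) again,
$$\limsup\frac{m(s)}{s^2}\le\langle\psi_0^*,\phi\rangle-A^2=\frac{i^*}4-\Bigl\|\phi-\frac{\psi_0^*}2\Bigr\|^2-\bigl(A^2-\|\phi\|^2\bigr).$$
Comparing with (12), we find that $m(s)/s^2\to i^*/4$, that $\phi=\psi_0^*/2$ $P_0$-almost everywhere, and that $A=\|\phi\|$.

By Fatou's lemma, the last equality forces both $\|\phi_s\|$ and $\|\phi_s(\cdot+s)\|$ to converge to $\|\phi\|$. Together with almost everywhere convergence, this gives convergence in $L^2(P_0)$. The initial sequence was arbitrary, so the result follows. ∎

By Lemma 8, for large $n$ there are deterministic $s_n\to0$ with $m(s_n)=\eta_n$. They satisfy $s_n\asymp\eta_n^{1/2}\gtrsim n^{-1/10}$.

**Lemma 14.** *In the setting of Theorem 9(b),*
$$\mathcal H\bigl(P_{a,Y},Q_{a,Y}^{-s_n}\bigr)=\eta_n+\frac{s_n}2\bigl\{i^*\Delta_n(a)+V_n(a)\bigr\}+o_p\bigl(s_nn^{-1/2}\bigr).$$

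*Proof.* Write $s:=s_n$ and $\omega_n:=(\log n/n)^{1/2}$. For $\psi\in\Psi$, define
$$\xi_\psi:=\frac{1-e^{-\psi}}s,\qquad\zeta_\psi:=\frac{e^{\psi(\cdot+s)}-1}s .$$
Both are decreasing and bounded in absolute value by $2/s$. The left-hand side of the lemma is the supremum over $\Psi$ of
$$\hat M(\psi):=\frac s{n_0}\sum_{a_i=0}\xi_\psi(Y_i)-\frac s{n_1}\sum_{a_i=1}\zeta_\psi(Y_i).$$
Decompose this as $M_s(\psi)+B(\psi)+N(\psi)$, where $N:=\hat M-\mathbb E\hat M$. By (10),
$$B(\psi)=\frac s{n_1}\sum_{a_i=1}\int_0^{\delta_i}\ell\bigl(\zeta_\psi(\cdot+t)\bigr)\,dt-\frac s{n_0}\sum_{a_i=0}\int_0^{\delta_i}\ell\bigl(\xi_\psi(\cdot+t)\bigr)\,dt, \tag{13}$$
and $\sup_\Psi|B|\le Cn^{-1/2}$.

*Step 1: a deviation bound.* In either arm, let $\hat P$ be the empirical distribution of the $Y_i$, and let $\bar P:=\mathbb E\hat P$. With probability tending to one, in both arms and for all intervals $I$,
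$$|(\hat P-\bar P)(I)|\le C\{\omega_n\bar P(I)^{1/2}+\omega_n^2\}.$$
To see this, apply Bernstein's inequality to the $O(n^2)$ intervals whose endpoints are $j/n$-quantiles of $\bar P$, and sandwich a general interval between two of these. We work on this event from now on.

If $f,f'$ are decreasing with values in $[-2,2]$, then
$$f-f'=\int_{-2}^2\bigl(1_{\{f>u\}}-1_{\{f'>u\}}\bigr)\,du .$$
Each integrand is plus or minus the indicator of an interval, and the $\bar P$-probabilities of these intervals integrate to $\int|f-f'|\,d\bar P$. By (10), this last quantity is at most $\|f-f'\|+Cn^{-1/2}$. The Cauchy–Schwarz inequality therefore gives
$$\Bigl|\int(f-f')\,d(\hat P-\bar P)\Bigr|\le C\omega_n\bigl(\|f-f'\|+\omega_n\bigr)^{1/2}. \tag{14}$$
In particular, $\sup_\Psi|N|\le C\omega_n$.

*Step 2: localisation.* Let $d(\psi)^2:=\|\psi-\psi_s\|^2+\|(\psi-\psi_s)(\cdot+s)\|^2$. The set $\Psi$ is convex, and $e^{\pm x}$ has second derivative at least $1/e$ on $[-1,1]$. Hence
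$$M_s(\psi)\le\eta_n-d(\psi)^2/(2e).$$
The supremum of $\hat M$ is therefore unchanged if it is restricted to $\mathcal B_n:=\{\psi\in\Psi:d(\psi)^2\le C\omega_n\}$, for a suitable $C$. By (14),
$$\sup_{\psi\in\mathcal B_n}|N(\psi)-N(\psi_s)|\le C\omega_n^{5/4}=o(sn^{-1/2}), \tag{15}$$
because $sn^{-1/2}\gtrsim n^{-3/5}$ and $5/8>3/5$.

*Step 3: the linear terms.* We claim that
$$\xi_\psi(\cdot+t)\to\psi_0^*/2\quad\text{and}\quad\zeta_\psi(\cdot+t)\to\psi_0^*/2\quad\text{in }L^2(P_0), \tag{16}$$
uniformly over $\psi\in\mathcal B_n$ and $|t|\le\max_i|\delta_i|$. There are three reductions.

- For $\psi=\psi_s$ and $t=0$, the claim follows from Lemma 8, the bound $|e^x-1|\le2|x|$ on $[-1,1]$, and Vitali's theorem.
- Replacing $\psi_s$ by $\psi\in\mathcal B_n$ changes either function by at most $C\omega_n^{1/2}/s=o(1)$ in norm.
- If $f$ is decreasing and $\|f\|_\infty\le2/s$, then (10) gives $\|f(\cdot+t)-f\|^2\le C|t|/s^2=o(1)$.

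By (16) and Lemma 13, every integrand in (13) tends to $\ell(\psi_0^*/2)=i^*/2$, uniformly. Hence, uniformly over $\mathcal B_n$,
$$B(\psi)=\frac s2\,i^*\Delta_n(a)+o(sn^{-1/2}).$$
Moreover, $N(\psi_s)-sV_n(a)/2$ has mean zero, and by (16) its variance is $o(s^2/n)$.

Finally, $M_s\le\eta_n$ with equality at $\psi_s\in\mathcal B_n$. Combining these facts with (15) proves the lemma. ∎

**Proof of Theorem 9.** (a) For each $\psi$, the objective defining $\mathcal H(P_{a,y},Q_{a,y}^c)$ is increasing in the treated outcomes and decreasing in both the control outcomes and $c$. The supremum inherits these properties. It equals $2-2/e>\eta_n$ for sufficiently negative $c$, and $0$ for sufficiently large $c$.

So $L(a,y)$ is finite and monotone. It is equivariant because $\Psi$ is closed under translation. The same statements hold for $-L(1-a,y)$, and hence for $\hat\tau$.

(b) Fix $t\in\mathbb R$ and put $c:=-s_n+t/\sqrt n$. Applying Lemma 14 after subtracting $t/\sqrt n$ from the treated $\delta_i$ gives
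$$\frac{2\sqrt n}{s_ni^*}\bigl\{\mathcal H(P_{a,Y},Q_{a,Y}^c)-\eta_n\bigr\}=\sqrt n\Bigl\{\Delta_n(a)+\frac{V_n(a)}{i^*}\Bigr\}-t+o_p(1).$$
The left-hand side is decreasing in $t$, and the first term on the right is bounded in probability. Using this expansion on an arbitrarily fine and wide finite grid of values of $t$, we deduce that
$$L(a,Y)=-s_n+\Delta_n(a)+V_n(a)/i^*+o_p(n^{-1/2}).$$
Interchanging the arms reverses the signs of $\Delta_n$ and $V_n$, but leaves $s_n$ unchanged. Subtracting the two expansions proves (8).

(c) By equivariance, we may take $\tau=0$. The result then follows from (8) and the central limit theorem, conditionally on $Z$. ∎

**Proof of Theorem 10.** (a) Let $Y^a:=(Y_i(a_i))_{i=1}^n$ be the outcomes that assignment $a$ would produce. Under (1), we have $Y_i(1)\le Y_i\le Y_i(0)$. Monotonicity therefore gives $\hat\tau(a,Y^a)\le\hat\tau(a,Y)$ for every $a\in\mathcal A$.

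It follows that $\hat p$ is at least the proportion of $a\in\mathcal A$ with $\hat\tau(a,Y^a)\ge\hat\tau(Z,Y^Z)$. Since $Z$ is uniform on $\mathcal A$, this proportion is at most $\alpha$ with probability at most $\alpha$.

(b) Put $\sigma^2:=1/\{\rho(1-\rho)i^*\}$. Let $A,A'$ be independent uniform draws from $\mathcal A$, independent of the data.

Expansion (8) holds along every deterministic sequence of assignments and shifts of the stated order. We may therefore apply it conditionally on $(Z,A,A')$, with $\delta_i=hZ_i/\sqrt n$. The proportions of treated units in the two groups defined by $A$ differ by $o_p(1)$, so $\sqrt n\Delta_n(A)=o_p(1)$, and likewise for $A'$.

The variables $\sqrt nV_n(A)$ and $\sqrt nV_n(A')$ are linear combinations of the $\psi_0^*(\varepsilon_i)$. Their coefficients are $O(n^{-1/2})$, and the inner product of the two coefficient vectors is $o_p(1)$. By the Lindeberg central limit theorem,
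$$\sqrt n\bigl(\hat\tau(A,Y),\hat\tau(A',Y)\bigr)\overset d\to N_2(0,\sigma^2I_2).$$

Let $G_n$ be the conditional distribution function of $\sqrt n\hat\tau(A,Y)$ given the data. As in Hoeffding (1952), the last display shows that $\mathbb EG_n(x)\to\Phi(x/\sigma)$ and $\mathbb EG_n(x)^2\to\Phi(x/\sigma)^2$. Hence $G_n\to\Phi(\cdot/\sigma)$ uniformly, in probability, and
$$\hat p=1-\Phi\bigl(\sqrt n\hat\tau(Z,Y)/\sigma\bigr)+o_p(1).$$
By Theorem 9(c), $\sqrt n\hat\tau(Z,Y)\overset d\to N(h,\sigma^2)$. The power therefore tends to $\Phi(h/\sigma-z_\alpha)=\beta(i^*)$. ∎

### 5.3 Proof of Theorem 11

The function $K$ is Lipschitz with $K(0)=0$. So $w$ is bounded, non-negative and decreasing, and $\int_0^tw\,dv=\bar K(v(t))$.

The majorant $\bar K$ is locally affine wherever it exceeds $K$, and its final slope is zero if it exceeds $K$ at the right endpoint. Integration by parts therefore gives $\int\bar K^{(\mathrm R)}\,d(\bar K-K)=0$. Equivalently,
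$$\int_0^{t_1}wg\,d\Lambda=\mathcal I. \tag{17}$$

*The bound.* Keep the censoring law of (9), and define
$$d\Lambda_0':=\Bigl(1-\frac{\rho w}{r\sqrt n}\Bigr)d\Lambda,\qquad d\Lambda_1':=\Bigl(1-\frac g{\sqrt n}+\frac{(1-\rho)w}{r\sqrt n}\Bigr)d\Lambda .$$
Then $\Lambda_1'-\Lambda_0'=(\bar K-K)\circ v/\sqrt n\ge0$. This model thus lies in $\mathcal N_\epsilon$ when $\epsilon$ is small and $n$ is large.

Bounded relative perturbations of the hazard of order $n^{-1/2}$ give locally asymptotically normal likelihoods (Andersen et al., 1993, Chapter VIII). Under this null, the log-likelihood ratio of (9) converges in distribution to $N(-d^2/2,d^2)$, where
$$d^2=\{(1-\rho)\rho^2+\rho(1-\rho)^2\}\int_0^{t_1}\Bigl(\frac wr\Bigr)^2r\,d\Lambda=\rho(1-\rho)\,\mathcal I .$$
The Neyman–Pearson lemma now gives the bound.

*Attainment.* Take any sequence of models in $\mathcal N_\epsilon$, or the sequence (9), with at-risk probabilities $r_0$ and $r_1$. Then $\Lambda_j(t_1)\le\log(1/\epsilon)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $R_j/(n_jr_j)\to1$ uniformly on $[0,t_1]$, in probability.

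Thus, with probability tending to one,
$$U_n=\int_0^{t_1}w\,d(\Lambda_0-\Lambda_1)+\mathcal M_n .$$
Here $\mathcal M_n$ is the terminal value of a martingale, which we stop if either $R_j$ falls below $\epsilon n_j/2$. Its jumps are $O(1/n)$. Its predictable variation is $(1+o_p(1))\sigma_n^2$, where
$$\sigma_n^2:=\sum_{j=0}^1\int_0^{t_1}\frac{w^2\,d\Lambda_j}{n_jr_j}\asymp\frac1n .$$
The martingale central limit theorem and Lenglart's inequality (Andersen et al., 1993, Section II.5) give $\mathcal M_n/\sigma_n\overset d\to N(0,1)$ and $\hat\sigma_n/\sigma_n\to1$ in probability.

Under the null, $\Lambda_0-\Lambda_1\le0$ and $w$ is non-negative and decreasing. Integration by parts then gives $\int_0^{t_1}w\,d(\Lambda_0-\Lambda_1)\le0$. Since the sequence in $\mathcal N_\epsilon$ was arbitrary, the level condition holds.

Under (9), the same integral equals $\mathcal I/\sqrt n$ by (17), and $n\sigma_n^2\to\mathcal I/\{\rho(1-\rho)\}$. The power therefore converges to the bound. ∎
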